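# Pareto Stability under Two-Sided Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many-to-many markets with ties are known to admit a stable and Pareto efficient matching when one side faces matroid constraints and the other faces quotas. We settle the case of matroid constraints on both sides. A Pareto-stable matching need not exist, and deciding whether one does is coNP-hard. We identify a spanning property of one side's preferences that is necessary and sufficient for existence against every specification of the other side. Under this property, deferred acceptance with fictitious premiums finds a Pareto-stable matching in polynomial time. Without it, the same algorithm finds a stable matching that admits no Pareto improvement through feasible exchanges.

*Keywords: Pareto stability, many-to-many matching, indifferences, matroids, deferred acceptance.*

*JEL Classifications: C78, D47, D61.*

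## 1. Introduction

In many markets, participants on both sides hold several positions, and not every combination of positions is feasible. A physician may work at several hospitals but cannot take overlapping shifts. A hospital may hire several physicians but must respect departmental limits. Rankings in such markets are also coarse, so a stable matching obtained by breaking ties arbitrarily can be inefficient. When can a clearinghouse find a matching that is both stable and Pareto efficient?

Such a matching is called *Pareto stable*. One always exists when every agent's constraint is a quota (Chen and Ghosh, 2010; Chen, 2012; Kamiyama, 2014). Kamiyama (2019) extends this result to markets in which the agents on one side face arbitrary matroid constraints. Stability alone is attainable with matroid constraints on both sides (Fleiner, 2003). To our knowledge, the corresponding question for Pareto stability has remained open.

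This paper answers that question. We compare two sets of positions rank by rank, so one set dominates another only if every positive additive utility consistent with the agent's ranking agrees. Even under this conservative comparison, two-sided constraints can put stability and efficiency in conflict.

**Example 1.** There are three workers and three firms, each indexed by the integers modulo three. Every agent $i$, on either side, ranks partner $i+1$ first, partner $i$ second, and partner $i-1$ last. All three partners are acceptable. The only constraint is that agent $i$ cannot be matched with both $i$ and $i-1$.

If worker $i$ and firm $i$ are not matched, they block, because each would drop at most a last-ranked partner. A stable matching therefore contains all three pairs $(i,i)$, and the constraints exclude every other pair. Now match each agent $i$ with $i+1$ and $i-1$ instead. This matching is feasible. Every agent trades her second choice for her first and also gains a partner. Thus the only stable matching is Pareto dominated.

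The question is therefore which constraints are compatible with Pareto stability, and what can be guaranteed under the others. We provide three results.

Our first result holds in every market. We attach fictitious premiums to contracts and run deferred acceptance with greedy choice on both sides. Firms weigh premiums against the quality of a contract, whereas workers use them only to break ties. The outcome is stable. It is also efficient against every *admissible* alternative, in which each worker either wants each of her new contracts or takes it in place of an equally ranked one.

Our second result identifies the exact domain of Pareto stability. An agent has the *spanning property* if a minimal infeasible set that contains a contract $x$ and a worse contract always spans every contract at least as good as $x$. This property holds precisely when all rank-by-rank improvements are admissible. If every worker has it, our algorithm finds a Pareto-stable matching whatever the firms' constraints and rankings. If one worker lacks it, a single firm with a simple constraint can destroy existence. The domain includes quotas, arbitrary matroid constraints within indifference classes, cumulative caps on top-ranked contracts, and combinations of these.

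Our third result concerns markets outside this domain. Deciding whether a Pareto-stable matching exists is coNP-hard, even with strict rankings and partition constraints.

### 1.1. Related Literature

Sotomayor (2011) argues for Pareto stability as the solution concept for markets with indifferences. Erdil and Ergin (2017) compute such matchings in many-to-one markets by improving a stable matching. In many-to-many markets, a Pareto improvement need not preserve stability. Chen and Ghosh (2010), Chen (2012), and Kamiyama (2014) overcome this difficulty for quotas.

The closest paper is Kamiyama (2019), which proves existence and gives a polynomial-time algorithm under one-sided matroid constraints. The sufficiency part of our Theorem 2 replaces the quotas on the remaining side with a strictly larger class. The necessity part shows that this class cannot be enlarged. Kamiyama (2026) studies two matroids with ties under a different notion, non-uniform stability.

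Our algorithm combines several existing ideas. Deferred acceptance with two ordered matroids is due to Fleiner (2003). Raising the terms of a rejected offer is the salary adjustment process of Kelso and Crawford (1982), and Fujishige and Tamura (2007) study stability with bounded side payments. Domaniç, Lam, and Plaxton (2017) use an auxiliary market with transfers to obtain Pareto stability in the marriage problem. Csáji, Király, and Yokoi (2023, 2024) apply Fleiner's algorithm to parallel copies of contracts, and the latter paper compares independent sets through feasible pairings, much as we do in Section 5.2.

Section 2 presents the model, and Section 3 presents the algorithm. Section 4 characterizes the domain of Pareto stability, Section 5 gives applications, and Section 6 concludes. Proofs appear in the Appendix.

## 2. Model

### 2.1. Preliminaries

We write $Z+x$ for $Z\cup\{x\}$ and $Z-x$ for $Z\setminus\{x\}$. For a real-valued function $h$, we write $h(Z)=\sum_{z\in Z}h(z)$.

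A *matroid* on a finite set is a nonempty family of *independent* sets with two properties. Subsets of independent sets are independent. If $Y$ and $Z$ are independent and $|Y|>|Z|$, then $Z+y$ is independent for some $y\in Y\setminus Z$.

A *circuit* is a minimal dependent set. The *rank* of a set is the size of its largest independent subset. The *span* $\operatorname{cl}(Z)$ consists of the elements $x$ for which $Z+x$ and $Z$ have the same rank. A *partition matroid* is defined by upper bounds on disjoint groups of elements.

Given a strict order on the elements, the *greedy choice* from a set $S$ scans $S$ from best to worst. It keeps each element that preserves independence.

### 2.2. Setup

A market has a finite set of workers, a finite set of firms, and a set $X$ of $m\geq1$ contracts. Each contract $x$ names a worker $w(x)$ and a firm $f(x)$. Several contracts may name the same pair. For $Y\subseteq X$ and an agent $a$, let $Y_a$ be the contracts in $Y$ that name $a$.

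The *preference* of agent $a$ consists of a matroid on $X_a$ and a complete, transitive ranking $\succsim_a$ of $X_a$. We call the independent sets of this matroid *feasible* and denote its span by $\operatorname{cl}_a$. An unacceptable contract is modeled as one that belongs to no feasible set. Algorithms access the matroids through feasibility tests.

The ranking is represented by the *score*
$$
s_a(x)=|\{y\in X_a: x\succsim_a y\}|\in\{1,\ldots,m\}.
$$
When the agent is clear, we write $Z^{\geq t}=\{z\in Z:s_a(z)\geq t\}$.

A *matching* is a set $\mu\subseteq X$ such that $\mu_a$ is feasible for every agent $a$.

### 2.3. Stability and Efficiency

Agent $a$ **wants** a contract $x\in X_a\setminus Z$ at a feasible set $Z$ if either $Z+x$ is feasible, or $Z-z+x$ is feasible for some $z\in Z$ with $x\succ_a z$.

**Axiom 1.** A matching $\mu$ is **stable** if no contract $x\notin\mu$ is wanted both by $w(x)$ at $\mu_{w(x)}$ and by $f(x)$ at $\mu_{f(x)}$.

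For feasible sets $Y$ and $Z$ of an agent, $Y$ **rank dominates** $Z$ if
$$
|Y^{\geq t}|\geq|Z^{\geq t}|\qquad\text{for every }t\in\{1,\ldots,m\}.
$$
The dominance is *strict* if one of these inequalities is strict. This is the comparison of Gale (1968): $Y$ is at least as large as $Z$, and its $k$-th best contract is at least as good as that of $Z$ for every $k\leq|Z|$.

A matching $\nu$ *Pareto dominates* $\mu$ if $\nu_a$ rank dominates $\mu_a$ for every agent $a$, strictly for at least one.

**Axiom 2.** A matching is **Pareto efficient** if no matching Pareto dominates it.

A matching is **Pareto stable** if it satisfies both axioms.

## 3. Deferred Acceptance with Premiums

In Example 1, the improvement asks each worker to accept a last-ranked contract that she does not want at the stable matching. It helps her only as part of a package. The following definition separates out the changes that do not rely on such packages.

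**Definition 1.** Let $Y$ and $Z$ be feasible for agent $a$, and let $U$ be the set of contracts in $Y\setminus Z$ that $a$ does not want at $Z$. The set $Y$ is **admissible** at $Z$ if there is an injection $\varphi:U\to Z\setminus Y$ such that, for every $y\in U$,
$$
\varphi(y)\sim_a y\qquad\text{and}\qquad Z-\varphi(y)+y\text{ is feasible}.
$$

Thus every new contract is either wanted or serves as a feasible replacement for a distinct, equally ranked contract.

To define the algorithm, give each contract the *value* and *budget*
$$
v(x)=m\,s_{f(x)}(x)+s_{w(x)}(x),\qquad c(x)=(m+1)\,v(x).
$$
An *offer* is a pair $(x,k)$, where $k\in\{0,\ldots,c(x)\}$ is its *premium*. Let $E$ be the set of offers.

A set of offers is *worker-independent* if it contains at most one offer for each contract and gives every worker a feasible set of contracts. *Firm-independent* sets are defined in the same way. Both families are matroids on $E$. We order the offers as follows, breaking remaining ties in any fixed way.

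- The *worker order* ranks $(x,k)$ by $s_{w(x)}(x)$ and, among equal scores, by $k$. Higher is better in both cases.
- The *firm order* ranks $(x,k)$ by $c(x)-k$. Higher is better.

Let $\operatorname{Ch}_W$ and $\operatorname{Ch}_F$ be the corresponding greedy choices.

> **Deferred Acceptance with Premiums**
>
> **Initialization:** Set $R_0=\varnothing$.
>
> **Step $j\geq1$:** Firms propose $O_j=\operatorname{Ch}_F(E\setminus R_{j-1})$, and workers hold $K_j=\operatorname{Ch}_W(O_j)$. If $K_j=O_j$, stop. Otherwise, set $R_j=R_{j-1}\cup(O_j\setminus K_j)$.
>
> **Output:** The set $\mu^*$ of contracts that appear in the offers held at the last step.

The premiums are an accounting device, and no money changes hands.

**Theorem 1.** *In every market, the algorithm runs in polynomial time and $\mu^*$ is a stable matching. If $\nu$ is a matching such that $\nu_w$ is admissible at $\mu^*_w$ for every worker $w$, then $v(\nu)\leq v(\mu^*)$. In particular, no such $\nu$ Pareto dominates $\mu^*$.*

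The two orders play different roles. A worker never gives up rank for a premium, so a firm could have obtained any contract that the worker wants at premium zero. This yields stability. Firms maximize budgets net of premiums, and an admissible alternative costs at most slightly more in premiums than $\mu^*$ does. This yields the value inequality.

## 4. The Domain of Pareto Stability

Theorem 1 delivers Pareto stability whenever every rank improvement for a worker is admissible. This requirement has a simple description in terms of circuits.

**Definition 2.** The preference of agent $a$ has the **spanning property** if, for every circuit $C$ and all $x,y\in C$ with $x\succ_a y$, every contract $z\succsim_a x$ belongs to $\operatorname{cl}_a(C)$.

The property places no restriction on conflicts among equally ranked contracts. When a conflict involves different ranks, it must reflect a limit that applies to all better contracts as well. In Example 1, the second and third choices conflict while the first choice is unaffected, so the property fails.

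**Proposition 1.** *A preference has the spanning property if and only if, for all feasible $Y$ and $Z$ such that $Y$ rank dominates $Z$, the set $Y$ is admissible at $Z$.*

The next theorem shows that the property is needed for existence itself, whatever algorithm is used.

**Theorem 2.** *Fix the workers, their contracts, and their preferences. The following statements are equivalent:*

*(i) Every worker's preference has the spanning property.*

*(ii) A Pareto-stable matching exists for every set of firms, every assignment of the contracts to firms, and every profile of firm preferences.*

*Under (i), the matching $\mu^*$ is Pareto stable. If (i) fails, then (ii) fails for a single firm with a strict ranking and a partition matroid.*

Since the model is symmetric, the theorem also holds with the two sides interchanged.

Outside this domain, a particular market may still have a Pareto-stable matching. Recognizing such markets is intractable.

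**Theorem 3.** *Deciding whether a market has a Pareto-stable matching is coNP-hard. This holds even with one worker and one firm, strict rankings, partition matroids, and a unique stable matching.*

The constructions for Theorems 2 and 3 use several contracts between the same pair of agents. Example 1 shows that existence can also fail with one contract per pair.

## 5. Applications

### 5.1. Quotas, Tiers, and Cumulative Caps

Call the contracts of an agent with score $t$ her *tier* $t$. A **tiered constraint** specifies a matroid $N_t$ on each tier and a cap $q_t\in\{0,\ldots,m\}$ for each $t$. A set $Y$ is feasible if, for every $t$, its part in tier $t$ is independent in $N_t$ and $|Y^{\geq t}|\leq q_t$.

**Proposition 2.** *Every tiered constraint is a matroid, and the resulting preference has the spanning property.*

Three cases are worth noting.

- If only the overall cap $q_1$ binds, the constraint is a quota. Theorem 2 then recovers existence under one-sided matroid constraints.
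- If a worker is indifferent among her contracts, her constraint may be any matroid.
- A worker may rank types of work, face arbitrary matroid restrictions within each type, and face limits both on her total load and on her best types.

Workers of all three kinds may coexist, and the firms' matroids and rankings are unrestricted.

### 5.2. Improvements by Exchanges

Scheduling conflicts across tiers typically violate the spanning property. For such markets, Theorem 1 still gives efficiency under a comparison that respects the constraint.

Say that a feasible set $Y$ **improves on $Z$ by exchanges** if there is an injection $\psi:Z\setminus Y\to Y\setminus Z$ such that

1. $\psi(z)\succsim_a z$ and $Z-z+\psi(z)$ is feasible for every $z\in Z\setminus Y$, and
2. $Z+y$ is feasible for every $y\in Y\setminus Z$ outside the image of $\psi$.

For a worker who can hold one contract per time slot, this includes every change that leaves her weakly better off in each slot.

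**Proposition 3.** *In every market, the stable matching $\mu^*$ is not Pareto dominated by any matching $\nu$ such that $\nu_w$ improves on $\mu^*_w$ by exchanges for every worker $w$.*

## 6. Conclusion

With matroid constraints on both sides, stability and Pareto efficiency can be incompatible, and it is hard to tell whether they are in a given market. The spanning property is exactly the condition on one side that rules out this conflict regardless of the other side. A single polynomial-time algorithm attains Pareto stability throughout that domain. In every other market, it remains stable and leaves only those improvements that some worker must accept as a package.

## Appendix

### Appendix A. Facts about Matroids

We use the following standard facts (Oxley, 2011).

- **(M1)** If $Y$ is independent and $Y\subseteq\operatorname{cl}(D)$, then $|Y|\leq|D|$.
- **(M2)** Let $Z$ be independent and $x\notin Z$. Then $Z+x$ is independent if and only if $x\notin\operatorname{cl}(Z)$. Otherwise, $Z+x$ contains a unique circuit $C$. In that case, for $z\in Z$, the set $Z-z+x$ is independent if and only if $z\in C$. For $Z'\subseteq Z$, we have $x\in\operatorname{cl}(Z')$ if and only if $C-x\subseteq Z'$.
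- **(M3)** Given a strict order, let $S_{>e}$ denote the elements of $S$ that are better than $e$. The greedy choice is $\operatorname{Ch}(S)=\{e\in S:e\notin\operatorname{cl}(S_{>e})\}$. For every element $e$, the sets $\operatorname{Ch}(S)_{>e}$ and $S_{>e}$ have the same span.
- **(M4)** Matroids are preserved by direct sums, by imposing a cap on cardinality, and by replacing elements with parallel copies.

By (M2), for a feasible set $Z$ and a contract $x\in X_a\setminus Z$,
$$
a\text{ wants }x\text{ at }Z\iff x\notin\operatorname{cl}_a\big(\{z\in Z:z\succsim_a x\}\big).\tag{1}
$$

Given a set of offers $K$, call an offer $e$ *worker-dominated* if it is spanned, in the worker matroid, by the offers of $K$ that are better than $e$ in the worker order. Define *firm-dominated* offers analogously. The next lemma is due to Fleiner (2003), and we include its short proof.

**Lemma 1.** *The algorithm stops within $|E|+1$ steps. The final set $K$ of held offers is independent in both matroids, and every offer outside $K$ is worker-dominated or firm-dominated.*

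*Proof.* Each nonfinal step rejects a new offer, which gives the bound. At the final step $J$, we have $K=K_J=O_J$, so $K$ is independent in both matroids.

By (M3), an offer in $O_j$ remains chosen by the firms when other offers are removed. Hence $K_j\subseteq O_{j+1}$. For every offer $e$, in the worker matroid and order,
$$
\operatorname{cl}\big((K_j)_{>e}\big)\subseteq\operatorname{cl}\big((O_{j+1})_{>e}\big)=\operatorname{cl}\big((K_{j+1})_{>e}\big).
$$
If $e$ is rejected at step $j$, then $e\in\operatorname{cl}((K_j)_{>e})$ by (M3). It is therefore worker-dominated at the end. Every other offer outside $K$ belongs to $E\setminus R_{J-1}$ but not to $\operatorname{Ch}_F(E\setminus R_{J-1})=K$. It is firm-dominated by (M3). ∎

### Appendix B. Proofs of Lemmas and Propositions

Let $K$ be as in Lemma 1. For $x\in\mu^*$, let $p(x)$ be the premium of its offer in $K$. For $x\notin\mu^*$, let $p(x)$ be the least $k$ for which $(x,k)$ is firm-dominated, and set $p(x)=c(x)+1$ if there is none. By Lemma 1,
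$$
x\notin\mu^*\text{ and }0\leq k<p(x)\implies(x,k)\text{ is worker-dominated}.\tag{2}
$$
Define $\pi=c-p$. Note that $p\geq0$ on $X$ and $\pi\geq0$ on $\mu^*$.

**Lemma 2.** *Let $x\notin\mu^*$, $w=w(x)$, and $f=f(x)$.*

*(a) If $\pi(x)\geq0$, then $x\in\operatorname{cl}_f(\{z\in\mu^*_f:\pi(z)\geq\pi(x)\})$.*

*(b) If $w$ wants $x$ at $\mu^*_w$, then $p(x)=0$.*

*(c) If $z\in\mu^*_w$, $z\sim_w x$, and $\mu^*_w-z+x$ is feasible, then $p(x)\leq p(z)+1$.*

*Proof.* A set of offers spans $(x,k)$ in the firm matroid exactly when its contracts in $X_f$ span $x$ in the matroid of $f$. The same holds for workers.

(a) Since $p(x)\leq c(x)$, the offer $(x,p(x))$ is firm-dominated. Every offer $(z,p(z))\in K$ that is better in the firm order satisfies $\pi(z)\geq\pi(x)$.

(b) If $p(x)>0$, then $(x,0)$ is worker-dominated by (2). Thus $x$ is spanned by contracts in $\mu^*_w$ that are at least as good as $x$. By (1), $w$ does not want $x$.

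(c) Suppose that $p(x)>p(z)+1$. By (2), the offer $(x,p(z)+1)$ is worker-dominated. It is better than $(z,p(z))$ in the worker order, because the scores are equal and its premium is higher. Hence $x\in\operatorname{cl}_w(\mu^*_w-z)$. This contradicts the feasibility of $\mu^*_w-z+x$. ∎

**Proof of Proposition 1.** We omit the agent's subscript.

($\Rightarrow$) Let $Y$ rank dominate $Z$. We construct $\varphi$ separately for each score $t$. Let
$$
B=\{y\in Y:s(y)=t,\ y\in\operatorname{cl}(Z^{\geq t})\}.
$$
By (1), $B$ consists of the contracts of score $t$ in $Y\cap Z$ and the unwanted contracts of score $t$ in $Y\setminus Z$.

For $y\in B\setminus Z$, let $C_y$ be the circuit in $Z+y$. By (M2), $C_y-y\subseteq Z^{\geq t}$. Define
$$
N(y)=\begin{cases}\{z\in C_y-y:s(z)=t\}&\text{if }y\in B\setminus Z,\\ \{y\}&\text{if }y\in B\cap Z,\end{cases}
$$
and let $N(S)=\bigcup_{y\in S}N(y)$. We claim that $|N(S)|\geq|S|$ for every $S\subseteq B$.

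*Case 1: No circuit $C_y$ with $y\in S\setminus Z$ contains a contract of score above $t$.* Then $S\subseteq\operatorname{cl}(N(S))$. Since $S\subseteq Y$ is feasible, the claim follows from (M1).

*Case 2: Some such circuit does.* Let $u$ be the smallest score above $t$ that appears in these circuits, and suppose it is attained by $x\in C_{y_0}$. Set $D=Z^{\geq u}\cup N(S)$. By the choice of $u$, we have $C_y-y\subseteq D$ for every $y\in S\setminus Z$. Therefore
$$
S\subseteq\operatorname{cl}(D)\qquad\text{and}\qquad\operatorname{cl}(C_{y_0})\subseteq\operatorname{cl}(D).
$$
Since $x\succ y_0$, the spanning property gives $Y^{\geq u}\subseteq\operatorname{cl}(C_{y_0})$. The sets $Y^{\geq u}$ and $S$ are disjoint subsets of the feasible set $Y$, so (M1) yields
$$
|Y^{\geq u}|+|S|\leq|Z^{\geq u}|+|N(S)|.
$$
Rank dominance gives $|Y^{\geq u}|\geq|Z^{\geq u}|$, and the claim follows.

By Hall's marriage theorem, there is an injection $\varphi$ on $B$ with $\varphi(y)\in N(y)$ for every $y$. It fixes every contract of score $t$ in $Y\cap Z$, so it maps $B\setminus Z$ into $Z\setminus Y$. For $y\in B\setminus Z$, the contract $\varphi(y)$ has score $t$, and $Z-\varphi(y)+y$ is feasible by (M2). The images for different scores are disjoint. Thus $Y$ is admissible at $Z$.

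($\Leftarrow$) Suppose that the spanning property fails. Then there are a circuit $C$, contracts $x\succ y$ in $C$, and a contract $z\succsim x$ outside $\operatorname{cl}(C)$. We may take $y$ to be a worst contract of $C$.

The sets $Z=C-y$ and $Y=C-x+z$ are feasible. The set $Y$ rank dominates $Z$, because it replaces $x$ with $z$ and adds $y$. By (1), the agent does not want $y$ at $Z$. However, $Z\setminus Y=\{x\}$ and $x\succ y$. Hence $Y$ is not admissible at $Z$. ∎

**Proof of Proposition 2.** Starting from the highest tier, alternately take the direct sum with the next tier's matroid and impose that tier's cap. This produces the feasible sets, which form a matroid by (M4).

Let $C$ be a circuit containing contracts $x\succ y$. If $C$ violated the matroid of one tier, minimality would force $C$ to lie in that tier. Hence $C$ violates a cap $q_t$. By minimality, $C\subseteq X_a^{\geq t}$ and $|C|=q_t+1$. The set $C$ has rank $q_t$, and $X_a^{\geq t}$ has rank at most $q_t$. So $C$ spans $X_a^{\geq t}$, which contains every $z\succsim x$. ∎

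**Proof of Proposition 3.** Let $Y$ improve on $Z$ by exchanges, and let $y\in Y\setminus Z$ be unwanted at $Z$. Condition 2 implies that $y=\psi(z)$ for some $z$. By condition 1, $Z-z+y$ is feasible and $y\succsim z$. Since $y$ is unwanted, $y\sim z$. Setting $\varphi(y)=z$ shows that $Y$ is admissible at $Z$. The result now follows from Theorem 1, whose proof below does not use this proposition. ∎

### Appendix C. Proofs of Theorems

**Proof of Theorem 1.** We have $c(x)\leq m(m+1)^2$, so $|E|=O(m^4)$. Each step consists of two greedy scans. By Lemma 1, the algorithm runs in polynomial time and $\mu^*$ is a matching.

*Stability.* Suppose that $w(x)$ wants $x\notin\mu^*$, and let $f=f(x)$. Lemma 2(b) gives $\pi(x)=c(x)$. By Lemma 2(a), $x$ is spanned by contracts $z\in\mu^*_f$ with
$$
c(z)\geq\pi(z)\geq c(x).
$$
Two worker scores differ by at most $m-1$, so $c(z)\geq c(x)$ implies $s_f(z)\geq s_f(x)$. By (1), $f$ does not want $x$. Hence $\mu^*$ is stable.

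*The value inequality.* Let $\nu$ be as in the statement. For a firm $f$ and an integer $t\geq1$, Lemma 2(a) gives
$$
\{y\in\nu_f:\pi(y)\geq t\}\subseteq\operatorname{cl}_f\big(\{z\in\mu^*_f:\pi(z)\geq t\}\big).
$$
Apply (M1), and sum over $t$ and $f$. Since $\pi$ is integer-valued and nonnegative on $\mu^*$,
$$
\pi(\nu)\leq\sum_{y\in\nu}\max\{\pi(y),0\}\leq\pi(\mu^*).\tag{3}
$$

Next, consider a contract $y\in\nu\setminus\mu^*$. If its worker wants it, then $p(y)=0$ by Lemma 2(b). Otherwise, admissibility and Lemma 2(c) give $p(y)\leq p(\varphi(y))+1$. The contracts $\varphi(y)$ are distinct members of $\mu^*\setminus\nu$, and $p\geq0$. Hence
$$
p(\nu)\leq p(\mu^*)+m.\tag{4}
$$
Adding (3) and (4) gives $(m+1)v(\nu)\leq(m+1)v(\mu^*)+m$. Since $v$ is integer-valued, $v(\nu)\leq v(\mu^*)$.

*Efficiency.* For every agent $a$, we have $s_a(Y)=\sum_{t\geq1}|Y^{\geq t}|$. A Pareto improvement therefore weakly raises every agent's total score and strictly raises at least one. Thus it strictly raises $v$, and $\nu$ cannot be a Pareto improvement. ∎

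**Proof of Theorem 2.** Suppose that (i) holds. If a matching $\nu$ Pareto dominated $\mu^*$, then Proposition 1 would make $\nu_w$ admissible at $\mu^*_w$ for every worker $w$. Theorem 1 rules this out. Hence $\mu^*$ is Pareto stable, and (ii) holds.

Now suppose that the spanning property fails for worker $w$. There is then a circuit $C$, with set of worst contracts $L$, together with contracts $x\in C\setminus L$ and $z\notin\operatorname{cl}_w(C)$ such that $z\succsim_w x$.

Assign all contracts to one firm. Its feasible sets are the subsets of $C+z$ that do not contain both $x$ and $z$. They form a partition matroid. Give the firm any strict ranking that places every contract of $C-x$ above $x$, and $x$ above $z$. Let $\mu$ be a stable matching.

*Claim 1: $x\in\mu$.* Suppose not. The firm wants $x$, since it can either add $x$ or substitute it for $z$. The contracts of $\mu$ that $w$ ranks at least as high as $x$ lie in $(C\setminus L)-x+z$. This set does not span $x$, because $(C\setminus L)+z$ is feasible for $w$. By (1), the worker also wants $x$, which contradicts stability.

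*Claim 2: $\mu=C-y$ for some $y\in L$.* By Claim 1, $z\notin\mu$, so $\mu$ is a proper subset of $C$. The firm can add any contract of $C\setminus\mu$, so the worker must want none of them. If $|C\setminus\mu|\geq2$, she could add one. If $\mu=C-y$ with $y\notin L$, she could substitute $y$ for a strictly worse contract in $L$. This proves the claim.

The set $\nu=C-x+z$ is a matching. Relative to $\mu$, the worker replaces $x$ with $z\succsim_w x$ and gains $y$. The firm replaces $x$ with the better contract $y$ and gains $z$. All other workers are unmatched under both matchings. Thus $\nu$ Pareto dominates every stable matching, and (ii) fails. ∎

**Proof of Theorem 3.** We reduce from three-dimensional matching, which is NP-complete (Karp, 1972). An instance consists of disjoint sets $A=\{a_1,\ldots,a_n\}$, $B$, and $B'$, each of size $n\geq1$, and a set of triples $T\subseteq A\times B\times B'$. It is *solvable* if $T$ contains $n$ disjoint triples.

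We use directed multigraphs in which every arc has a *color*, which is itself a vertex. Each vertex $u$ has one *loop*, an arc from $u$ to $u$ of color $u$. A *cover* is a set of arcs with exactly one arc leaving and one arc entering each vertex. A cover is *rainbow* if its colors are distinct, and *nontrivial* if it contains an arc that is not a loop.

*Step 1: Encoding the instance.* Enumerate $B\cup B'$ as $u_1,\ldots,u_{2n}$, and set $u_{2n+1}=u_1$. The graph $D_0$ has these vertices and a vertex $d_\tau$ for each $\tau\in T$. Besides the loops, it has the following arcs.

- For each $\tau=(a_i,b,b')\in T$, there is an arc $u_i\to d_\tau$ of color $b$ and an arc $d_\tau\to u_{i+1}$ of color $b'$.
- For each $i\in\{n+1,\ldots,2n\}$ and each $\tau\in T$, there is an arc $u_i\to u_{i+1}$ of color $d_\tau$.

Every directed cycle other than a loop visits all the vertices $u_i$ and selects one triple for each $a_i$. A nontrivial cover consists of one such cycle and the loops at the unselected vertices $d_\tau$. If the cover is rainbow, the selected triples are disjoint. Conversely, $n$ disjoint triples give a rainbow cover when their $n$ colors $d_\tau$ are used on the last $n$ arcs of the cycle. Thus the instance is solvable if and only if $D_0$ has a nontrivial rainbow cover.

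*Step 2: Inserting gates.* Form a graph $D$ by replacing each nonloop arc $e=(i\to j)$ of color $k$ with a path
$$
i\xrightarrow{\ k\ }g_e\xrightarrow{\ h_e\ }\ell_e\xrightarrow{\ g_e\ }h_e\xrightarrow{\ \ell_e\ }j
$$
through three new vertices, each with its own loop. The labels on the arrows are the colors.

A cover of $D$ uses either all four arcs of this path or the three new loops. In both cases, it uses each of the colors $g_e,h_e,\ell_e$ exactly once. Hence $D$ has a nontrivial rainbow cover if and only if $D_0$ does.

Number the vertices of $D$ as $1,\ldots,N$, with the vertices of $D_0$ first and with $g_e<h_e<\ell_e$ for every $e$. Call the vertices $g_e$ and $h_e$ *gates*. Every nonloop arc leaves or enters a gate. If it leaves a gate, its color is larger than that gate. If it enters a gate, its color is smaller than that gate.

*Step 3: The market.* The contracts are the arcs of $D$, and all of them name the same worker and the same firm. The worker can hold at most one arc leaving each vertex, and she prefers smaller colors. The firm can hold at most one arc entering each vertex, and it prefers larger colors. Within each color, both agents use a strict order that ranks the loop last.

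Let $\mu^0$ be the set of all loops. The loop at a gate is the worker's best arc leaving that gate and the firm's best arc entering it. It therefore belongs to every stable matching. These loops exclude all nonloop arcs, and stability then forces all the remaining loops. Moreover, $\mu^0$ is stable: the worker wants no nonloop arc leaving a gate, and the firm wants none entering a gate. Thus $\mu^0$ is the unique stable matching.

Suppose that $\nu$ Pareto dominates $\mu^0$. Then $|\nu|\geq N$, so $\nu$ is a cover, and it is nontrivial. For each $t\in\{1,\ldots,N\}$, rank dominance for the worker gives at least $t$ arcs of color at most $t$. Rank dominance for the firm gives at least $N-t$ arcs of color above $t$. Hence $\nu$ has exactly one arc of each color.

Conversely, a nontrivial rainbow cover has one arc of each color. Both agents rank each of its arcs at least as high as the loop of that color, and at least one strictly higher. Such a cover Pareto dominates $\mu^0$.

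The market therefore has a Pareto-stable matching if and only if the instance is not solvable. The construction takes polynomial time, which completes the proof. ∎

## References

Chen, N. (2012): "On Computing Pareto Stable Assignments," in *Proceedings of STACS 2012*.

Chen, N., and A. Ghosh (2010): "Algorithms for Pareto Stable Assignment," in *Proceedings of COMSOC 2010*.

Csáji, G., T. Király, and Y. Yokoi (2023): "Approximation Algorithms for Matroidal and Cardinal Generalizations of Stable Matching," in *Proceedings of SOSA 2023*.

Csáji, G., T. Király, and Y. Yokoi (2024): "Solving the Maximum Popular Matching Problem with Matroid Constraints," *SIAM Journal on Discrete Mathematics*, 38.

Domaniç, N. O., C.-K. Lam, and C. G. Plaxton (2017): "Group Strategyproof Pareto-Stable Marriage with Indifferences via the Generalized Assignment Game," in *Proceedings of SAGT 2017*.

Erdil, A., and H. Ergin (2017): "Two-Sided Matching with Indifferences," *Journal of Economic Theory*, 171.

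Fleiner, T. (2003): "A Fixed-Point Approach to Stable Matchings and Some Applications," *Mathematics of Operations Research*, 28.

Fujishige, S., and A. Tamura (2007): "A Two-Sided Discrete-Concave Market with Possibly Bounded Side Payments: An Approach by Discrete Convex Analysis," *Mathematics of Operations Research*, 32.

Gale, D. (1968): "Optimal Assignments in an Ordered Set: An Application of Matroid Theory," *Journal of Combinatorial Theory*, 4.

Kamiyama, N. (2014): "A New Approach to the Pareto Stable Matching Problem," *Mathematics of Operations Research*, 39.

Kamiyama, N. (2019): "Pareto Stable Matchings under One-Sided Matroid Constraints," *SIAM Journal on Discrete Mathematics*, 33.

Kamiyama, N. (2026): "Non-uniformly Stable Common Independent Sets," arXiv:2601.11153.

Karp, R. M. (1972): "Reducibility among Combinatorial Problems," in *Complexity of Computer Computations*, Plenum Press.

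Kelso, A. S., and V. P. Crawford (1982): "Job Matching, Coalition Formation, and Gross Substitutes," *Econometrica*, 50.

Oxley, J. (2011): *Matroid Theory*, 2nd ed., Oxford University Press.

Sotomayor, M. (2011): "The Pareto-Stability Concept Is a Natural Solution Concept for Discrete Matching Markets with Indifferences," *International Journal of Game Theory*, 40.
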